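\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dto}{\xrightarrow{d}}

\title{A short proof of a criterion for Poisson process convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pianoforte and Schulte characterized weak convergence to a Poisson process by an asymptotic recursion for the distributions of the point counts. This note derives their theorem directly from inclusion--exclusion and the portmanteau theorem. The proof needs no convergence or uniqueness theorem for point processes, no compactness in a space of measures and no Laplace functionals. As applications, we recover their criterion for Poisson and binomial input and Kallenberg's criterion in terms of void probabilities and means.
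\end{abstract}

\section{Introduction and main results}

The Poisson distribution with mean $a\geq 0$ is the only probability distribution $p$ on $\N_0=\N\cup\{0\}$ that solves the recursion
\begin{equation}\label{eq:recursion}
k\,p(k)=a\,p(k-1),\quad k\in\N.
\end{equation}
Pianoforte and Schulte \cite{PS} turned this fact into a limit theorem: point processes converge to a Poisson process precisely when their counts in suitable open sets are tight and solve \eqref{eq:recursion} asymptotically. They used it to study head runs and extreme cells of Poisson--Voronoi tessellations. Our aim is to give an elementary proof of this theorem.

The difficulty is that the hypothesis concerns one set at a time, whereas the conclusion concerns joint distributions. In \cite{PS}, convergence of the counts is first extended from open sets to a ring of sets by inner and outer approximation. The passage to the processes is then supplied by a theorem of Kallenberg \cite[Theorem 4.15]{K17}; for earlier criteria of this type see \cite{K73,K96} and \cite[Proposition 3.22]{Resnick}. The usual proof of such a criterion establishes tightness in the space of measures and extracts a subsequential limit by Prohorov's theorem. One then has to find the void probabilities of this limit, to exclude multiple points, and to apply the uniqueness theorem of R\'enyi and M\"onch \cite{Renyi,Moench}. The proof below needs none of these steps. It works throughout with the given limit and the given open sets.

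To state the results, we fix a locally compact second countable Hausdorff space $S$. For a measure $\lambda$ on $S$, let $\widehat{\mathcal{S}}_\lambda$ consist of the relatively compact Borel sets $B$ with $\lambda(\partial B)=0$. By a ring we mean a non-empty class of sets that is stable under finite unions, finite intersections and proper differences. We write $\cN$ for the space of locally finite sums of Dirac measures on $S$. It carries the vague topology, which is metrizable and is generated by the maps $\mu\mapsto\mu(f)=\int f\,d\mu$, where $f$ ranges over the set $C_K^+(S)$ of continuous, compactly supported functions $S\to[0,\infty)$. A point process is a Borel measurable random element of $\cN$. It is simple if almost surely all its atoms have mass one. Convergence in distribution is denoted by $\dto$. It makes no difference whether it is understood in $\cN$ or in the space of all locally finite measures, of which $\cN$ is a topological subspace.

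The following is \cite[Theorem 1.1]{PS}.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a locally finite measure on $S$ with $\lambda(\{x\})=0$ for all $x\in S$, and let $\gamma$ be a Poisson process with intensity measure $\lambda$. Suppose that the ring $\cU\subseteq\widehat{\mathcal{S}}_\lambda$ contains a countable basis of the topology of $S$. For point processes $\xi_n$, $n\in\N$, on $S$, the following are equivalent:
\begin{itemize}
\item[(i)] For every open $B\in\cU$, the sequence $\xi_n(B)$, $n\in\N$, is tight and
\begin{equation}\label{eq:criterion}
\lim_{n\to\infty}\big[k\,\BP(\xi_n(B)=k)-\lambda(B)\,\BP(\xi_n(B)=k-1)\big]=0,\quad k\in\N.
\end{equation}
\item[(ii)] $\xi_n\dto\gamma$.
\end{itemize}
\end{theorem}

The step from counts to processes does not depend on the limit being Poisson, so we state it separately. It is a variant of Kallenberg's one-dimensional criteria (compare \cite[Theorem 16.16]{K02}), and the contribution of this note is its proof.

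\begin{theorem}\label{thm:counts}
Let $\cB$ be a countable basis of $S$ that consists of relatively compact open sets and is closed under finite unions. Let $\xi$ and $\xi_n$, $n\in\N$, be point processes on $S$, where $\xi$ is simple. If $\xi_n(B)\dto\xi(B)$ for every $B\in\cB$, then $\xi_n\dto\xi$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:counts} imposes no condition on boundaries. Accordingly, our proof shows that (ii) in Theorem \ref{thm:main} holds as soon as the conditions in (i) hold for the sets of one such basis $\cB$. These sets need not lie in $\widehat{\mathcal{S}}_\lambda$, and their intersections and differences play no role.
\end{remark}

The proof of Theorem \ref{thm:counts} rests on the identity
$$
P(E\cap F)+P(E\cup F)=P(E)+P(F).
$$
If the probabilities of $E$ and $F$ converge to the right values, and neither $E\cap F$ nor $E\cup F$ is asymptotically too unlikely, then neither can be too likely. For the events ``there are at least $k$ points in $B$'', the required lower bounds come from void probabilities, and so one-dimensional convergence implies joint convergence.

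The ingredients have classical sources. Recovering the counts of a simple point process from the sets that it hits is the idea behind \cite{Renyi,Moench,K73}. Lemma \ref{lem:good}\,a) below is essentially the argument of \cite[Theorem 2.2]{Billingsley}, and the above identity is used in a similar way in the extension of measures in \cite[Chapter I]{Neveu}. Besides basic topology and measure theory, the proofs of Theorems \ref{thm:main} and \ref{thm:counts} quote only two facts.
\begin{itemize}
\item The portmanteau theorem \cite[Theorem 2.1]{Billingsley}: for probability measures on a metric space, weak convergence of $P_n$ to $P$ is equivalent to $\liminf_n P_n(O)\geq P(O)$ for all open $O$, and also to $\limsup_n P_n(F)\leq P(F)$ for all closed $F$.
\item A Poisson process on $S$ whose intensity measure is locally finite and has no atoms is simple \cite[Proposition 6.9]{LP}.
\end{itemize}

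Both theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:applications} contains two consequences.

\section{Proofs of the main results}\label{sec:proofs}

Let $P$ and $P_n$, $n\in\N$, be probability measures on a measurable space. We call an event $E$ \emph{good} if $P_n(E)\to P(E)$. For a class $\cC$ of events, let $\cC^*$ consist of all events
\begin{equation}\label{eq:star}
E=Z\cup A_1\cup A_2\cup\cdots,
\end{equation}
where $Z$ is an event with $P(Z)=0$ and the $A_j$ belong to the algebra of sets generated by $\cC$. By distributivity, $\cC^*$ is closed under finite unions and finite intersections. Recall that a $\pi$-system is a class closed under finite intersections.

\begin{lemma}\label{lem:good}
Let $\cC$ be a $\pi$-system of good events. Then
\begin{itemize}
\item[a)] $\liminf_{n} P_n(E)\geq P(E)$ for all $E\in\cC^*$;
\item[b)] the good events in $\cC^*$ form a $\pi$-system.
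\end{itemize}
\end{lemma}

\begin{proof}
The linear span of the constant $1$ and the indicators $\mathbf{1}_C$, $C\in\cC$, is closed under products. Hence the events whose indicators lie in this span form an algebra containing $\cC$, and they are good by linearity. For $E$ as in \eqref{eq:star} it follows that $\liminf_n P_n(E)\geq P(A_1\cup\dots\cup A_m)$. Letting $m\to\infty$ proves a).

If $E,F\in\cC^*$ are good, then a), applied to $E\cup F$ and to $E\cap F$, gives
\begin{align*}
\limsup_{n\to\infty}P_n(E\cap F)
&=P(E)+P(F)-\liminf_{n\to\infty}P_n(E\cup F)\\
&\leq P(E\cap F)\leq\liminf_{n\to\infty}P_n(E\cap F),
\end{align*}
which proves b).
\end{proof}

We will apply this lemma on $\cN$ to the sets
$$
H(B,k)=\{\mu\in\cN:\mu(B)\geq k\}=\{\mu\in\cN:\mu(B)>k-1\},\quad k\in\N.
$$
By Urysohn's lemma, $\mu(B)=\sup_{f\leq\mathbf{1}_B}\mu(f)$ for open $B$ and $\mu(B)=\inf_{f\geq\mathbf{1}_B}\mu(f)$ for compact $B$, where $f\in C_K^+(S)$. Thus $H(B,k)$ is open if $B$ is open, and closed if $B$ is compact. In particular, it is measurable in both cases.

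\begin{lemma}\label{lem:open}
Let $\cB$ be as in Theorem \ref{thm:counts}, and let $\cA$ be the algebra generated by the sets $H(B,k)$, $B\in\cB$, $k\in\N$. Then every open subset of $\cN$ is a countable union of sets from $\cA$.
\end{lemma}

\begin{proof}
Since $\cA$ is a countable $\pi$-system, it suffices to find, for given $\mu\in\cN$, $f\in C_K^+(S)$ and $\varepsilon>0$, a set $A\in\cA$ that contains $\mu$ and satisfies $|\nu(f)-\mu(f)|<\varepsilon$ for all $\nu\in A$.

By compactness, some $B_0\in\cB$ contains the support of $f$. Let $x_1,\dots,x_r$, $r\geq0$, be the distinct atoms of $\mu$ in $B_0$, and put $\delta=\varepsilon/(1+\mu(B_0))$. Choose disjoint $B_1,\dots,B_r\in\cB$ with $x_i\in B_i\subseteq B_0$ and $|f-f(x_i)|\leq\delta$ on $B_i$, and let
$$
A=\{\nu\in\cN:\nu(B_i)=\mu(B_i)\text{ for }i=0,\dots,r\}.
$$
A measure $\nu\in A$ has no mass in $B_0\setminus(B_1\cup\dots\cup B_r)$, so that
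\[
|\nu(f)-\mu(f)|=\Big|\sum_{i=1}^r\int_{B_i}(f-f(x_i))\,d\nu\Big|\leq\delta\mu(B_0)<\varepsilon.\qedhere
\]
\end{proof}

Theorem \ref{thm:counts} now follows by using Lemma \ref{lem:good} twice.

\begin{proof}[Proof of Theorem \ref{thm:counts}]
Let $P_n$ and $P$ be the distributions of $\xi_n$ and $\xi$. By assumption, all $H(B,k)$ with $B\in\cB$ and $k\in\N$ are good. As $\cB$ is closed under finite unions, the void events $H(B,1)^c=\{\mu:\mu(B)=0\}$, $B\in\cB$, form a $\pi$-system $\cV$ of good events. For $B\in\cB$ and $k\in\N$ we have
\begin{equation}\label{eq:hits}
H(B,k)\supseteq\bigcup_{B_1,\dots,B_k}H(B_1,1)\cap\dots\cap H(B_k,1),
\end{equation}
where the union runs over the countably many choices of pairwise disjoint subsets $B_1,\dots,B_k\in\cB$ of $B$. The right-hand side contains every $\mu$ with at least $k$ distinct atoms in $B$. Since $\xi$ is simple, the two sides differ by a $P$-null event, whence $H(B,k)\in\cV^*$.

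By Lemma \ref{lem:good}\,b), the good events in $\cV^*$ form a $\pi$-system $\cH$, and we have just seen that it contains every $H(B,k)$, $B\in\cB$, $k\in\N$. By Lemma \ref{lem:open}, each open set $O\subseteq\cN$ therefore belongs to $\cH^*$. Lemma \ref{lem:good}\,a), applied to $\cH$, yields $\liminf_n P_n(O)\geq P(O)$, and the portmanteau theorem gives $\xi_n\dto\xi$.
\end{proof}

What is left of Theorem \ref{thm:main} concerns a single set at a time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Fix an open $B\in\cU$ and write $a=\lambda(B)$ and $p_n(k)=\BP(\xi_n(B)=k)$. By \eqref{eq:criterion} and induction on $k$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\Big[p_n(k)-p_n(0)\frac{a^k}{k!}\Big]=0,\quad k\in\N_0,
\end{equation}
with $0^0=1$. The expressions in brackets sum over $k\in\N_0$ to $1-e^ap_n(0)$. Splitting this sum at $N\in\N$, we get
$$
\limsup_{n\to\infty}|1-e^ap_n(0)|\leq\sup_{n\in\N}\BP(\xi_n(B)>N)+\sum_{k>N}\frac{a^k}{k!}.
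$$
By tightness, the bound tends to zero as $N\to\infty$. Thus $p_n(0)\to e^{-a}$, and \eqref{eq:ratio} shows that $\xi_n(B)\dto\gamma(B)$. Now let $\cB$ consist of the finite unions of sets from a countable basis contained in $\cU$. These are relatively compact open sets in $\cU$, and $\gamma$ is simple, so Theorem \ref{thm:counts} gives (ii).

Assume (ii), and let $B\in\cU$ be open and $k\in\N$. Since $H(B,k)$ is open and is contained in the closed set $H(\overline{B},k)$, the portmanteau theorem yields
\begin{align*}
\BP(\gamma(B)\geq k)&\leq\liminf_{n\to\infty}\BP(\xi_n(B)\geq k)\\
&\leq\limsup_{n\to\infty}\BP(\xi_n(B)\geq k)\leq\BP(\gamma(\overline{B})\geq k).
\end{align*}
The outer terms agree because $\lambda(\partial B)=0$. Hence $\xi_n(B)\dto\gamma(B)$. This implies tightness and, by \eqref{eq:recursion}, also \eqref{eq:criterion}.
\end{proof}

\section{Applications}\label{sec:applications}

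\subsection{Poisson and binomial input}

The results on Voronoi tessellations in \cite{PS} use Theorem \ref{thm:main} through a second criterion, \cite[Theorem 1.4]{PS}. For completeness we include its deduction, which is the one given there.

For $t\geq1$, let $\zeta_t$ be either a Poisson process with $\sigma$-finite intensity measure or a binomial process of $\lfloor t\rfloor$ points on a measurable space $Y$, and let $K_t$ be its intensity measure. Put $\hat\zeta_t=\zeta_t$ in the first case, and obtain $\hat\zeta_t$ from $\zeta_t$ by omitting the last point in the second. For measurable $u\geq0$,
\begin{equation}\label{eq:Mecke}
\BE\sum_{x\in\zeta_t}u(x,\zeta_t)=\int_Y\BE\,u(x,\hat\zeta_t+\delta_x)\,dK_t(x).
\end{equation}
This is the Mecke equation \cite[Theorem 4.1]{LP} in the first case and follows from Fubini's theorem in the second. Given measurable sets $U_t\subseteq Y$ and measurable $S$-valued maps $g_t$, suppose that $\xi_t=\sum_{x\in\zeta_t\cap U_t}\delta_{g_t(x,\zeta_t)}$ is almost surely locally finite, and define
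$$
J_t(B,m)=\int_{U_t}\BP\Big(g_t(x,\hat\zeta_t+\delta_x)\in B,\ \sum_{y\in\hat\zeta_t\cap U_t}\delta_{g_t(y,\hat\zeta_t+\delta_x)}(B)=m\Big)\,dK_t(x).
$$

\begin{corollary}
Let $\lambda$, $\gamma$ and $\cU$ be as in Theorem \ref{thm:main}, and suppose that $\BE\xi_t(B)\to\lambda(B)$ as $t\to\infty$ for all open $B\in\cU$. Then $\xi_t\dto\gamma$ if and only if
$$
\lim_{t\to\infty}\big[J_t(B,m)-\lambda(B)\,\BP(\xi_t(B)=m)\big]=0
$$
for all open $B\in\cU$ and $m\in\N_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:Mecke},
$$
J_t(B,m)=\BE\big[\xi_t(B)\mathbf{1}\{\xi_t(B)=m+1\}\big]=(m+1)\,\BP(\xi_t(B)=m+1).
$$
Along any sequence $t_n\to\infty$, the counts $\xi_{t_n}(B)$ are tight by Markov's inequality. It remains to apply Theorem \ref{thm:main} to each such sequence.
\end{proof}

\subsection{Void probabilities and means}

The argument of Section \ref{sec:proofs} also proves Kallenberg's classical criterion (see \cite{K73} and \cite[Proposition 3.22]{Resnick}) in the following form.

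\begin{corollary}
Let $\cB$ be as in Theorem \ref{thm:counts}, and let $\xi$ and $\xi_n$, $n\in\N$, be point processes on $S$, where $\xi$ is simple. Suppose that, for all $B\in\cB$,
$$
\lim_{n\to\infty}\BP(\xi_n(B)=0)=\BP(\xi(B)=0)\quad\text{and}\quad\limsup_{n\to\infty}\BE\xi_n(B)\leq\BE\xi(B)<\infty.
$$
Then $\xi_n\dto\xi$.
\end{corollary}

\begin{proof}
The void events are again good, so \eqref{eq:hits} and Lemma \ref{lem:good}\,a) give $\liminf_n\BP(\xi_n(B)\geq j)\geq\BP(\xi(B)\geq j)$ for all $B\in\cB$ and $j\in\N$. These tail probabilities sum over $j$ to the respective means. By Fatou's lemma we obtain, for $k\in\N$,
$$
\limsup_{n\to\infty}\BP(\xi_n(B)\geq k)\leq\BE\xi(B)-\sum_{j\in\N\setminus\{k\}}\BP(\xi(B)\geq j)=\BP(\xi(B)\geq k).
$$
Hence $\xi_n(B)\dto\xi(B)$ for all $B\in\cB$, and Theorem \ref{thm:counts} applies.
\end{proof}

\end{document}
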